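\documentclass{article}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{preexample}[theorem]{Example}
\newtheorem{preremark}[theorem]{Remark}

\newcommand{\finbox}{\hspace*{\fill}$\square$\par\medskip}
\newenvironment{example}{\begin{preexample}\rm}{\finbox\end{preexample}}
\newenvironment{remark}{\begin{preremark}\rm}{\finbox\end{preremark}}
\newenvironment{proof}{\par\noindent\textbf{Proof.}\ }{\finbox}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fim}{\mathsf{fi}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Nor}{\mathbf{N}}
\newcommand{\Cen}{\mathbf{C}}
\let\phi\varphi
\let\epsilon\varepsilon

\begin{document}

\title{On the number of finite-index extensions\\ of a subgroup of a free group}
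\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f_r(n)$ be the largest number of finite-index extensions of a subgroup of the free group of rank $r$ whose Stallings graph has at most $n$ vertices. We give an asymptotic formula for $f_r(n)$, uniform in $r\ge2$: it is equivalent to $1$, $3$ or $4$ times the number of subspaces of $\Z_2^k$, where $k$ and the multiplier are explicit functions of $r$ and $n$. For fixed $r$, this is smaller than the best known upper bound by a super-polynomial factor. For large $n$ and $r\ge\lfloor\log_2n\rfloor$, we obtain the exact value. We also show that a subgroup of index $n=\prod p^{a_p}$ in any group lies in at most $n^{c}\prod p^{a_p^2/4}$ subgroups. This is optimal up to the value of the absolute constant $c$, and it settles a problem left open by Palcoux and Spiga.
\end{abstract}

\bigskip

A finitely generated subgroup $H$ of a free group $F$ has finite index in only finitely many subgroups of $F$, called its finite-index extensions. The subject of this paper is their number, measured against the size of the Stallings graph of $H$ \cite{Stallings}. We write $f_r(n)$ for the maximum of this number when $F$ has rank $r\ge 2$ and the graph has at most $n$ vertices. All logarithms are in base 2.

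Silva and Weil \cite{SW} gave the upper bound $n^{\frac12(1+\log n)}$, and examples with about $n^{\frac14\log n}$ finite-index extensions. The gap between these exponents has since been closed by work on finite groups. Borovik, Pyber and Shalev \cite{BPS} had shown that a group of order $n$ has at most $n^{(\frac14+o(1))\log n}$ subgroups, and Fusari and Spiga \cite{FS} sharpened this to $7.3722\,n^{\frac14\log n}$. The subgroups containing a given subgroup of index $n$ were counted by Guerra, Mastrogiacomo and Spiga \cite{GMS}, and then by Palcoux and Spiga \cite{PS}, who proved that there are fewer than $7.372\,n^{\frac14\log n}$ of them. The latter bound applies to $f_r(n)$, and it is the best we know of.

This bound is asymptotically sharp for the groups $\Z_2^{2a}$. But these groups only account for special values of $n$, and they need $\log n$ generators. They do not tell us what happens in a given free group, nor how the count depends on the prime factors of $n$. We answer both questions.

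Our main result is an asymptotic formula for $f_r(n)$. Let $\gamma_k$ be the number of subspaces of $\Z_2^k$, let $n_k=2^k\lceil\frac{k-1}{r-1}\rceil$, and let $k$ be such that $n_k\le n<n_{k+1}$. We show (Theorem~\ref{thm: main}) that, as $n$ tends to infinity and uniformly in $r$,
$$f_r(n)\sim\begin{cases}
\gamma_k&\text{if } n<2n_k,\\
3\gamma_k&\text{if } 2n_k\le n<3n_k,\\
4\gamma_k&\text{if } 3n_k\le n.
\end{cases}$$
In a fixed free group, it follows that
$$f_r(n)=n^{\frac14\log n-\frac12\log\log n+\calO(1)}.$$
If instead $r\ge\lfloor\log n\rfloor$ and $n$ is large, then $f_r(n)$ is exactly $\gamma_{\lfloor\log n\rfloor}$. The proofs rest on a stability theorem, valid in all groups: if a subgroup has nearly as many overgroups as its index allows, then almost all of them come from a few large elementary abelian sections. This part of the paper does not use the classification of finite simple groups.

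We then show (Theorem~\ref{thm: primes}) that a subgroup of index $n=\prod p^{a_p}$ has at most $n^c\prod p^{a_p^2/4}$ overgroups, with $c$ an absolute constant. In \cite[Section 3]{GMS}, Sylow subgroups are used to obtain an estimate of a similar shape, in which the exponent of $n$ grows with the number of primes dividing $n$. Palcoux and Spiga \cite{PS} point out that the discussion in \cite{GMS} suggests a bound $n^{\frac14\Omega(n)+c}$, where $\Omega(n)=\sum a_p$, and that their own result does not establish it. Our estimate gives this bound, and even allows $\Omega(n)$ to be replaced by $\max a_p$. Here we use one theorem which depends on the classification.

Section~\ref{sec: background} collects the notation and some elementary facts. The stability theorem is proved in Section~\ref{sec: stability}. In Section~\ref{sec: free}, we combine it with the constraints on the ranks of subgroups of $F$ to estimate $f_r(n)$. Section~\ref{sec: primes}, on the prime factors of the index, is independent of Sections~\ref{sec: stability} and~\ref{sec: free}.

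\section{Stallings graphs and intervals of subgroups}\label{sec: background}

If $H\le G$ are groups, the \textit{interval} $\calI(H,G)$ is the set of subgroups $X$ such that $H\le X\le G$. The \textit{normal core} of $H$ in $G$ is the intersection of the conjugates of $H$. When $H$ has finite index, factoring out its normal core does not change the interval, so we may assume that $G$ is finite whenever we count elements. We write $x^g=g^{-1}xg$, and we denote normalizers and centralizers by $\Nor$ and $\Cen$. Implied constants are absolute unless otherwise stated.

\subsection{Finite-index extensions}

Let $F$ be a free group of rank $r\ge2$ with a fixed basis, and let $H$ be a non-trivial finitely generated subgroup of $F$. (The trivial subgroup is its own only finite-index extension, and we disregard it.) Let $\Gamma(H)$ be the Stallings graph of $H$. We denote by $v(H)$ the number of vertices of the \textit{core graph} of $H$, which is obtained from $\Gamma(H)$ by repeatedly deleting vertices of degree 1.

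We need the following facts, for which we refer to \cite{Stallings,SW}. The subgroup $H$ has a greatest finite-index extension $H_\fim$, so its finite-index extensions are the elements of $\calI(H,H_\fim)$. If $X$ is one of them, the core graph of $H$ covers that of $X$ with $[X:H]$ sheets. The core graph of $X$ is connected, it has at most $r\,v(X)$ edges, and its fundamental group is isomorphic to $X$. Thus
\begin{equation}\label{eq: cover}
v(H)=[X:H]\,v(X)\qquad\text{and}\qquad \rk X\le 1+(r-1)\,v(X).
\end{equation}
We also have Schreier's formula $\rk H-1=[X:H](\rk X-1)$. Finally, if $H$ has finite index in $F$, then $\Gamma(H)$ has $[F:H]$ vertices.

\subsection{Elementary sections}

Let $H$ be a finite-index subgroup of a group $G$. We call a group \textit{elementary} if it is isomorphic to some $\Z_2^d$. A \textit{section} of $\calI(H,G)$ is an interval $\calI(N,K)$ such that $H\le N\trianglelefteq K\le G$ and $K/N$ is elementary. We call $N$ its \textit{bottom}, $K$ its \textit{top} and $\log[K:N]$ its \textit{dimension}. A section is \textit{maximal} if it is contained in no other.

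A section of dimension $d$ has $\gamma_d$ elements. The number of $e$-dimensional subspaces of $\Z_2^d$ lies between $2^{e(d-e)}$ and $4\cdot2^{e(d-e)}$, and hence
\begin{equation}\label{eq: gamma}
\gamma_d=\Theta(2^{d^2/4})\qquad\text{and}\qquad\gamma_{d-1}=\calO(2^{-d/2}\gamma_d).
\end{equation}

For $X\in\calI(H,G)$, we let $X^\flat$ be the subgroup generated by $H$ and the squares of the elements of $X$. Then $\calI(X^\flat,X)$ is the largest section with top $X$.

\begin{remark}\label{rk: union}
If two sections $\calI(N,K)$ and $\calI(N',K')$ meet, their intersection is the section $\calI(\langle N,N'\rangle,K\cap K')$. Two distinct sections of dimension $d$ therefore share at most $\gamma_{d-1}$ elements, and the union of $\sigma$ such sections has at least $\sigma\gamma_d-\binom\sigma2\gamma_{d-1}$ elements.
\end{remark}

\begin{remark}\label{rk: crude}
Each $X\in\calI(H,G)$ is generated by $H$ and $\lfloor\log[X:H]\rfloor$ cosets of $H$. So if $[G:H]\le n$, at most $n^s$ of these subgroups satisfy $[X:H]\le2^s$. In particular $|\calI(H,G)|\le n^{\log n}$.
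\end{remark}

\begin{remark}\label{rk: centralizer}
Let $E$ be an elementary subgroup of a finite group $W$, let $x_1,\ldots,x_{t-1}\in E$, and suppose that $C=\Cen_W(x_1,\ldots,x_{t-1})$ differs from $\Cen_W(E)$. The elements of $E$ which centralize $C$ form a proper subgroup of $E$, containing $x_1,\ldots,x_{t-1}$. Thus, for at least half of the elements $x_t\in E$, we have both $x_t\notin\langle x_1,\ldots,x_{t-1}\rangle$ and $|\Cen_W(x_1,\ldots,x_t)|\le|C|/2$.
\end{remark}

The next lemma is classical for normal subgroups.

\begin{lemma}\label{lem: squares}
Let $M$ be a subgroup of a finite group $X$. If $x^2\notin M$ for some $x\in X$, then $x^2\notin M$ for at least a quarter of the elements $x\in X$.
\end{lemma}

\begin{proof}
If $M$ is normal, we may assume that $M=1$. Suppose that $I=\{x\mid x^2=1\}$ has more than $\frac34|X|$ elements, and let $y\in I$. More than half of the elements $x$ satisfy $x\in I$ and $xy\in I$, and these commute with $y$. So $y$ is central. It follows that $I$ is a subgroup, and hence $I=X$, a contradiction.

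If $M$ is not normal, at least half of the cosets $Mx$ lie outside $\Nor_X(M)$. Consider such a coset. For $m\in M$, we have $(mx)^2\in M$ if and only if $xmx\in M$. If this holds for both $m$ and $m'$, then $xmm'^{-1}x^{-1}\in M$, so $mm'^{-1}$ lies in the proper subgroup $M\cap M^x$ of $M$. Thus at least half of the elements of $Mx$ have their square outside $M$.
\end{proof}

\section{Intervals with many subgroups}\label{sec: stability}

Throughout this section, $H$ is a subgroup of index at most $n$ in a group $G$, which we may assume to be finite, and $L=\log n$.

We bound the size of a family of subgroups by showing that each of its members is determined by many tuples of elements of $G$. This is the method of Palcoux and Spiga \cite{PS}, who use tuples generating the subgroup over $H$. We choose the tuples so as to take advantage of squares and of centralizers.

\subsection{Which subgroups lie in a large section?}

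\begin{lemma}\label{lem: flat}
Let $0\le s\le L$. The number of subgroups $X\in\calI(H,G)$ such that $[X^\flat:H]\ge2^s$ is at most $n^3\,2^{(L-s/3)^2/4}$.
\end{lemma}

\begin{proof}
Let $X$ be such a subgroup and let $\mu=\log[X:H]$. We choose $x_1,x_2,\ldots$ in $X$ according to the following rule, where $M_t=\langle H,x_1,\ldots,x_t\rangle$.
\begin{itemize}
\item If $X^\flat\not\le M_{t-1}$, we require that $x_t^2\notin M_{t-1}$.
\item If $X^\flat\le M_{t-1}\ne X$, we require that $x_t\notin M_{t-1}$.
\item If $M_{t-1}=X$, then $x_t$ is arbitrary.
\end{itemize}
By Lemma~\ref{lem: squares}, there are at least $|X|/4$ choices at each step.

In a step of the first kind, $1$, $x_t$ and $x_t^2$ lie in distinct cosets of $M_{t-1}$, so $[M_t:M_{t-1}]\ge3$. Suppose that there are $\tau$ such steps, and let $\lambda=\log[M_\tau:H]$. Then $\lambda\ge s$ and $\tau\le\lambda/\log3\le2\lambda/3$. There are at most $\mu-\lambda$ steps of the second kind. Therefore $M_e=X$ for $e=\lfloor\mu-s/3\rfloor$.

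Thus at least $(|X|/4)^e$ elements of $G^e$ generate $X$ together with $H$. For a given value of $\mu$, the number of subgroups $X$ is then at most
$$(4\cdot2^{L-\mu})^e\le n^2\,2^{(L-\mu)(\mu-s/3)}\le n^2\,2^{(L-s/3)^2/4},$$
and $\mu$ takes at most $n$ values.
\end{proof}

In the next proof, the first few entries of a tuple confine the others to a small set, as in the counting method of Kleitman and Winston \cite{KW}.

\begin{lemma}\label{lem: elementary}
Let $W$ be a group of order at most $n$ and let $u$ be a positive integer. At most $2n\,2^{(L-u)^2/4+u^2}$ elementary subgroups of $W$ are contained in no elementary subgroup of order greater than $2^{L-u}$.
\end{lemma}

\begin{proof}
Let $E$ be such a subgroup, of order $2^e$. We choose a basis $x_1,\ldots,x_e$ of $E$ and we write $C_t=\Cen_W(x_1,\ldots,x_t)$, with $C_0=W$. As long as $C_{t-1}\ne\Cen_W(E)$, we choose $x_t$ as in Remark~\ref{rk: centralizer}. Afterwards, $x_t$ is any element of $E$ outside $\langle x_1,\ldots,x_{t-1}\rangle$. This produces at least $2^{(e-1)e}$ ordered bases of $E$.

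We claim that, as $E$ varies with $e$ fixed, at most $2^{(L-u)e+u^2}$ tuples are produced in all. This is clear if $e\le u$, since there are at most $2^{Le}$ tuples. If $e>u$, let $D=C_u$ if $|C_u|\le2^{L-u}$, and let $D$ be the largest elementary subgroup of the center of $C_u$ otherwise. In the second case, one of the first $u$ steps did not halve the centralizer, so $C_u=\Cen_W(E)$. It follows that $E\le D$, and hence $|D|\le2^{L-u}$ by our hypothesis on $E$. In both cases, $x_{u+1},\ldots,x_e$ lie in a set of size at most $2^{L-u}$ which depends only on $x_1,\ldots,x_u$. The number of tuples is thus at most $2^{Lu+(L-u)(e-u)}$, as claimed.

The number of subgroups $E$ of order $2^e$ is therefore at most
$$2^{e+(L-u-e)e+u^2}\le2^e\,2^{(L-u)^2/4+u^2}.$$
We conclude by summing over $e\le L$.
\end{proof}

\begin{proposition}\label{prop: cover}
Let $t$ be a positive integer such that $700t\le L$. All the elements of $\calI(H,G)$, with at most $2\cdot2^{L^2/4-tL}$ exceptions, lie in a section of dimension at least $L-140t$.
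\end{proposition}

\begin{proof}
Let $s=32t$ and $u=140t$, so that $s\le L$ and $u\le L/5$. We have
$$3L+\tfrac14(L-s/3)^2\le \tfrac14L^2+3L-\tfrac18sL\le\tfrac14L^2-tL.$$
So by Lemma~\ref{lem: flat}, at most $2^{L^2/4-tL}$ subgroups $X$ satisfy $[X^\flat:H]\ge2^s$.

For the other subgroups $X$, there are at most $n^s$ possibilities for $N=X^\flat$, by Remark~\ref{rk: crude}. The group $X/N$ is an elementary subgroup of $W=\Nor_G(N)/N$. If $X$ lies in no section of dimension at least $L-u$, then $X/N$ is one of the subgroups counted in Lemma~\ref{lem: elementary}. This accounts for at most $2^{L^2/4-tL}$ further exceptions, since
$$sL+1+L+\tfrac14(L-u)^2+u^2\le\tfrac14L^2+(s+2)L-\tfrac14uL\le\tfrac14L^2-tL.$$
This proves the proposition.
\end{proof}

\subsection{Counting the large sections}

Large maximal sections are few: the following bound does not involve $n$.

\begin{lemma}\label{lem: few}
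If $u$ is a positive integer, then $\calI(H,G)$ has at most $2^{5u^2}$ maximal sections of dimension at least $L-u$.
\end{lemma}

\begin{proof}
Let $\calI(N,K)$ be such a section, so that $[G:K][N:H]\le2^u$. Let $W=\Nor_G(N)/N$ and $E=K/N$. By maximality, $N=K^\flat$ and $E$ is the set of elements of order at most 2 in $\Cen_W(E)$.

Let us adjoin squares of elements of $K$ to $H$, one at a time. Until we reach $N$, at least a quarter of the elements of $K$ enlarge the current subgroup, by Lemma~\ref{lem: squares}. Since $[N:H]\le2^u$, at least $(|K|/4)^u$ tuples $(x_1,\ldots,x_u)\in K^u$ satisfy $N=\langle H,x_1^2,\ldots,x_u^2\rangle$. Similarly, since $[W:\Cen_W(E)]\le[G:K]\le2^u$, Remark~\ref{rk: centralizer} shows that at least $(|K|/2)^u$ tuples $(y_1,\ldots,y_u)\in K^u$ satisfy $\Cen_W(E)=\Cen_W(y_1N,\ldots,y_uN)$.

The first tuple determines $N$, and the second one then determines $K$. So the section is determined by each member of a subset of $G^{2u}$ of density at least $8^{-u}[G:K]^{-2u}\ge2^{-5u^2}$. The subsets arising from distinct sections are disjoint, and the result follows.
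\end{proof}

We can now prove the stability theorem.

\begin{theorem}\label{thm: stability}
Let $[G:H]\le n$, and let $d$ be an integer, $1\le d\le\log n$, such that $\calI(H,G)$ has no section of dimension greater than $d$. Let $\sigma\ge0$ be the number of its sections of dimension $d$, and let $\delta=\log n-d+1$. Then, for an absolute constant $\kappa$,
$$\sigma\le2^{\kappa\delta^2}\qquad\text{and}\qquad\bigl|\,|\calI(H,G)|-\sigma\gamma_d\,\bigr|\le2^{\kappa\delta^2}\gamma_{d-1}.$$
\end{theorem}

\begin{proof}
Let $t=\lceil\delta\rceil\le2\delta$. If $700t>L$, then $L=\calO(\delta)$ and the statement follows from Remark~\ref{rk: crude}, which gives $|\calI(H,G)|\le2^{L^2}$, $\gamma_d\le2^{L^2}$ and $\sigma\le2^{2L^2}$.

Otherwise, let $u=140t$. The sections of dimension $d$ are maximal and $d\ge L-u$, so $\sigma\le2^{5u^2}$ by Lemma~\ref{lem: few}. The lower bound on $|\calI(H,G)|$ now follows from Remark~\ref{rk: union}. Moreover, Proposition~\ref{prop: cover} and Lemma~\ref{lem: few} show that
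$$|\calI(H,G)|\le\sigma\gamma_d+2^{5u^2}\gamma_{d-1}+2\cdot2^{L^2/4-tL}.$$
Since $L^2/4-tL\le(L-\delta)^2/4=(d-1)^2/4$, the last term is $\calO(\gamma_{d-1})$ by (\ref{eq: gamma}).
\end{proof}

Among the subgroups of index exactly $2^k$, the largest number of overgroups is known to be $\gamma_k$, see the last remark of \cite{PS}. For large $k$, no index below $2^{k+1}$ does better.

\begin{corollary}\label{cor: gap}
Let $k\ge1$ and $[G:H]<2^{k+1}$. Either $H$ is normal in $G$ and $G/H\cong\Z_2^k$, or $|\calI(H,G)|=\calO(2^{-k/2}\gamma_k)$. In particular, $|\calI(H,G)|\le\gamma_k$ if $k$ is large enough.
\end{corollary}

\begin{proof}
If there is a section of dimension $k$, then $2^k$ divides $[G:H]$, so that section is the whole interval. If not, we apply Theorem~\ref{thm: stability} with $n=2^{k+1}$, $d=k$, $\delta=2$ and $\sigma=0$.
\end{proof}

\section{Finite-index extensions in a free group of rank $r$}\label{sec: free}

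In view of Theorem~\ref{thm: stability}, we must find the largest possible dimension of a section, and the number of sections which can reach it. The first is easily read from (\ref{eq: cover}). For the second, we show that the tops of the sections of that dimension generate a subgroup whose rank is nearly as large, so that its core graph cannot be much smaller than theirs.

\subsection{Extending a homomorphism}

Let $K$ be a subgroup of finite index $i\ge2$ in a group $J$, and let $\phi$ be a homomorphism from $K$ to an elementary group $V$, which we write additively. For $g\in J$, let $K(g)=\{x\in K\mid x^g\in K\}$. The map $x\mapsto\phi(x)+\phi(x^g)$ is a homomorphism from $K(g)$ to $V$, and we denote its image by $V_g$. Note that $V_{g^{-1}}=V_g$, and that $V_g=0$ if $g\in K$. These subspaces are obstructions to extending $\phi$ to $J$.

\begin{remark}\label{rk: product}
If $g=g_1\cdots g_m$ and $U$ is a subspace containing $V_{g_1},\ldots,V_{g_m}$, then $\dim\,(V_g+U)/U\le m\log i$. Indeed, the elements $x\in K(g)$ such that $x^{g_1\cdots g_t}\in K$ for all $t$ form a subgroup of index at most $i^m$ in $K(g)$. For such an element, $\phi(x)+\phi(x^g)$ is a telescoping sum of elements of the $V_{g_t}$.
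\end{remark}

\begin{proposition}\label{prop: extend}
Suppose that $J=\langle K,S\rangle$. Let $U_0=\sum_{g\in S}V_g$ and let $C$ be the normal core of $K$ in $J$. Then $J$ has an elementary quotient of dimension at least
$$\dim\phi(C)-\dim U_0-17\log^3i.$$
\end{proposition}

\begin{proof}
Factoring out the normal core of $\ker\phi$, we may assume that $J$ is finite. Let $\ell=\log i\ge1$.

\smallskip

\textbf{We first bound all the subspaces $V_g$}, using the doubling argument of Babai and Szemer\'edi \cite{BS}. Let $T_0=K$, and suppose that we have constructed a set $T_t$ such that $T_tK=T_t$. If $T_t^{-1}T_t\ne J$, this set is not closed under right multiplication by $S$. We then choose $z_{t+1}\in T_t^{-1}T_tS\setminus T_t^{-1}T_t$ and we let $T_{t+1}=T_t\cup T_tz_{t+1}K$. Since $T_t$ and $T_tz_{t+1}$ are disjoint, we have $|T_{t+1}|\ge2|T_t|$. So we reach $T_t^{-1}T_t=J$ for some $t\le\ell$.

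Each element of $T_t$ is a product of at most $2t+1$ elements of $K\cup\{z_1,\ldots,z_t\}$. Thus $z_{t+1}$ is a product of at most $4t+3\le7\ell$ elements of $K\cup S\cup\{z_1^{\pm1},\ldots,z_t^{\pm1}\}$. At the last stage, the same holds for every element of $J$. Letting $U_1=U_0+\sum_tV_{z_t}$, we deduce from Remark~\ref{rk: product} that
$$\dim U_1/U_0\le7\ell^3\qquad\text{and}\qquad\dim\,(V_g+U_1)/U_1\le7\ell^2\quad\text{for all }g\in J.$$

\smallskip

\textbf{Next we go up to a Sylow subgroup.} Let $Q\le P$ be Sylow 2-subgroups of $K$ and $J$ respectively, so that $P\cap K=Q$ and $[P:Q]\le i$. There is a chain $Q=Q_0<\cdots<Q_m=P$ with $m\le\ell$, in which $Q_{t-1}$ has index 2 in $Q_t=\langle Q_{t-1},y_t\rangle$. Let $W_0=U_1+\sum_tV_{y_t}$, so that $\dim W_0/U_0\le14\ell^3$. We construct subspaces $W_0\le\cdots\le W_m$ and homomorphisms $\psi_t\colon Q_t\to V/W_t$ which agree on $Q$ with $\phi$ modulo $W_t$. This condition defines $\psi_0$.

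Given $\psi=\psi_{t-1}$ and $y=y_t$, the map $x\mapsto\psi(x)+\psi(x^y)$ is a homomorphism on $Q_{t-1}$. Since $V_y\le W_0$, it vanishes on $Q\cap yQy^{-1}$, which has index at most $i^2$ in $Q_{t-1}$. Its image therefore has dimension at most $2\ell$. Let $W_t/W_{t-1}$ be spanned by this image and by $\psi(y^2)$. Modulo $W_t$, the map $\psi$ is invariant under conjugation by $y$ and it vanishes at $y^2$. So we define a homomorphism by letting $\psi_t(x)=\psi_t(xy)=\psi(x)$ modulo $W_t$, for $x\in Q_{t-1}$. At the end of the construction, $\dim W_m/U_0\le14\ell^3+\ell(2\ell+1)\le17\ell^3$.

\smallskip

\textbf{Finally, we apply the transfer.} Let $\tau\colon J\to V/W_m$ be the transfer homomorphism associated with $\psi_m$. By the usual evaluation formula \cite[Chapter 5]{Isaacs}, for each $x\in J$ we have $\tau(x)=\sum_\alpha\psi_m(g_\alpha x^{e_\alpha}g_\alpha^{-1})$ for some $g_\alpha\in J$ and some integers $e_\alpha$, where each $g_\alpha x^{e_\alpha}g_\alpha^{-1}$ lies in $P$ and $\sum e_\alpha=[J:P]$. If $x\in C$, these elements lie in $P\cap C\le Q$. Moreover, modulo $U_0$, the restriction of $\phi$ to $C$ is invariant under conjugation by $K$ and by $S$, and hence by $J$. Since $[J:P]$ is odd, we get $\tau(x)=\phi(x)$ modulo $W_m$ for all $x\in C$. Thus $\tau(J)$ has dimension at least $\dim\phi(C)-\dim W_m$.
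\end{proof}

We also need to know that $\phi(C)$ is not too small. Sharp bounds for abelian quotients of permutation groups were given by Kov\'acs and Praeger \cite{KP}, but the following is sufficient here.

\begin{lemma}\label{lem: core}
With the same notation, $\dim\phi(C)\ge\dim\phi(K)-3i/4$.
\end{lemma}

\begin{proof}
The group $\phi(K)/\phi(C)$ is a quotient of a Sylow 2-subgroup $R$ of $K/C$, and $R$ embeds in a Sylow 2-subgroup $P$ of the symmetric group of degree $i$. Now $|P|\le2^{i-1}$, and $P$ contains a subgroup $B\cong\Z_4^b$ with $b=\lfloor i/4\rfloor$. The group $R\cap B$ is generated by $b$ elements and it has index at most $2^{i-1-2b}$ in $R$. So $R$ is generated by $i-1-b\le3i/4$ elements.
\end{proof}

\subsection{The sections of largest dimension}

For $k\ge2$, let
$$j_k=\Bigl\lceil\frac{k-1}{r-1}\Bigr\rceil\qquad\text{and}\qquad n_k=2^kj_k.$$
By (\ref{eq: cover}), a finitely generated subgroup $X$ of $F$ of rank at least $k$ satisfies $v(X)\ge j_k$. Note that $j_k\le j_{k+1}\le j_k+1$ and $j_{k+1}\le k$. In particular, $2n_k\le n_{k+1}\le4n_k$. We also let
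$$c_1=1,\qquad c_2=3,\qquad c_3=4.$$

\begin{proposition}\label{prop: sigma}
There is an absolute constant $k_0$ such that the following holds for all $k\ge k_0$ and $r\ge2$. Let $H$ be a finitely generated subgroup of $F$ with $v(H)<n_{k+1}$. Then $\calI(H,H_\fim)$ has no section of dimension greater than $k$. If it has $\sigma\ge1$ sections of dimension $k$, then $\sigma\le c_h$ for some $h\in\{1,2,3\}$ such that $h\le v(H)/n_k$.
\end{proposition}

\begin{proof}
Let $G=H_\fim$. If $\calI(N,K)$ is a section of dimension $d\ge2$, then $\rk K\ge d$, and hence
\begin{equation}\label{eq: size}
v(H)=[N:H]\,2^d\,v(K)\ge[N:H]\,n_d.
\end{equation}
This proves the first statement. In the rest of the proof, we call the sections of dimension $k$ \textit{large}. A large section is determined by its top $K$, since its bottom must be $K^\flat$.

Fix a large section $\calI(N,K)$ for which $h=[N:H]$ is maximal. By (\ref{eq: size}), we have $h\le v(H)/n_k<4$. Moreover $q=v(H)/2^k$ is an integer, we have $q=[N':H]\,v(K')$ for every large section $\calI(N',K')$, and
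$$[G:K']\le v(K')\le q\le2j_{k+1}-1<2k.$$

\smallskip

\textbf{Suppose that $h=3$.} Then $3j_k\le3v(K)=q\le2j_k+1$, so $q=3$, $v(K)=1$ and $K=G$. Any other large section has a top $K'\ne G$, so $v(K')=3$ and its bottom is $H$. Then $K'/H$ is a Sylow 2-subgroup of $\Nor_G(H)/H$. The order of this group divides $3\cdot2^k$, so there are at most three such subgroups, and $\sigma\le4$.

\smallskip

\textbf{We now assume that $h\le2$.} Let $J$ be the subgroup generated by the tops of all the large sections, and let $i=[J:K]$, so that $i\le v(K)\le q$. Let $C$ be the normal core of $K$ in $J$, and let $\phi$ be the projection of $K$ onto $V=K/N$. We claim that, if $i\ge2$, then
\begin{equation}\label{eq: rank}
\rk J\ge\dim\phi(C)-\calO(\log^3k).
\end{equation}
Indeed, we can write $J=\langle K,g_1,\ldots,g_s\rangle$ with $s\le\log i$, where each $g_t$ lies in the top of a large section $\calI(N_t,K_t)$. Let $g=g_t$ and $x\in K(g)\cap K_t$. Then $x^{-1}x^g\in K\cap N_t$, so $\phi(x)+\phi(x^g)$ lies in $\phi(K\cap N_t)$, a group of order at most $[N_t:H]\le2$. Since $K(g)\cap K_t$ has index at most $q$ in $K(g)$, we find that $\dim V_g\le1+\log q$. The claim now follows from Proposition~\ref{prop: extend}.

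\smallskip

\textbf{Suppose that $h=2$.} Then $v(K)=q/2<j_{k+1}$, so $\rk K=k$ and $i<k$. If $i\ge2$, then Schreier's formula, (\ref{eq: rank}) and Lemma~\ref{lem: core} give
$$\frac ki+\frac{3i}4\ge k-\calO(\log^3k).$$
By convexity, the left side is at most $3k/4+1$ for $2\le i\le k$, so this is impossible for large $k$. Therefore $J=K$.

Since $[K:H]=2^{k+1}$, each of the other large sections is of the form $\calI(H,K')$ with $[K:K']=2$. Three distinct subgroups of index 2 cover at least $7/8$ of a finite group. So if there were three such sections, Lemma~\ref{lem: squares}, applied modulo the normal core of $H$, would give $K^\flat=H$. This would yield a section of dimension $k+1$. Thus $\sigma\le3$.

\smallskip

\textbf{Suppose finally that $h=1$.} Every large section has bottom $H$, so $H$ is normal in $J$. Assume that there is a large section with top $K'\ne K$. Then $i\ge2$, and we reach a contradiction for each value of $i$.

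If $i=2$, then $Z=(K\cap K')/H$ is an elementary central subgroup of $J/H$, with quotient $\Z_2^2$. Its cosets are $Z$, $Za$, $Zb$ and $Zab$, for some involutions $a\in K/H$ and $b\in K'/H$. The only squares in $J/H$ are then $1$ and $(ab)^2\in Z$, so $[J^\flat:H]\le2$. Hence $\calI(J^\flat,J)$ either has dimension $k+1$, or is a large section whose bottom is not $H$. Both are excluded.

If $i=3$, then $K/H$ is an abelian Sylow 2-subgroup of $J/H$. It is not normal, as $K'/H$ is another one, so it is its own normalizer. By Burnside's normal complement theorem \cite[Chapter 5]{Isaacs}, $J/H$ has a normal subgroup of order 3 with quotient $\Z_2^k$. Again we get a large section whose bottom is not $H$.

If $i\ge4$, let $j=j_{k+1}$. We have $4\le q\le2j-1$, so $j\ge3$. Since $v(J)=q/i$ and $(r-1)(j-1)<k$, it follows from (\ref{eq: cover}) that
$$\rk J\le1+\frac{2j-1}{4(j-1)}\,k\le1+\frac58\,k.$$
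On the other hand, let $D=K\cap K_1\cap\cdots\cap K_s$. Then $D/H$ is central in $J/H$, so $D\le C$. As $[K:D]\le q^s$, we have $\dim\phi(C)\ge k-\log^2q$. This contradicts (\ref{eq: rank}) for large $k$. Thus $\sigma=1$.
\end{proof}

Each of the three values occurs.

\begin{example}\label{ex: lower}
Let $k\ge2$, let $D_8$ be the dihedral group of order 8, and let
$$E_1=\Z_2^k,\qquad E_2=D_8\times\Z_2^{k-2},\qquad E_3=S_3\times\Z_2^{k-1}.$$
The group $E_h$ has order $h2^k$, and it is generated by $k$ elements (for $h=3$, note that $S_3\times\Z_2$ is dihedral). The interval $\calI(1,E_h)$ has at least $c_h$ sections of dimension $k$. For $h=2$, they come from the two subgroups and the quotient of $D_8$ which are isomorphic to $\Z_2^2$. For $h=3$, they come from the three subgroups and the quotient of $S_3$ of order 2.

Let $K$ be a subgroup of index $j_k$ in $F$. It is free of rank $1+(r-1)j_k\ge k$, so it has a normal subgroup $H$ with $K/H\cong E_h$. Then $\Gamma(H)$ has $hn_k$ vertices and, by Remark~\ref{rk: union}, $H$ has at least $c_h\gamma_k-\binom{c_h}2\gamma_{k-1}$ finite-index extensions.
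\end{example}

\subsection{The asymptotic formula}

\begin{theorem}\label{thm: main}
Let $r\ge2$ and $n\ge4$. Let $k$ be such that $n_k\le n<n_{k+1}$, and let $h=\lfloor n/n_k\rfloor\in\{1,2,3\}$.
\begin{enumerate}
\item For every $\epsilon>0$, we have
$$f_r(n)=\bigl(c_h+\calO(n^{\epsilon-1/2})\bigr)\,\gamma_k,$$
where the implied constant depends only on $\epsilon$.
\item If $n$ exceeds an absolute constant and $r\ge\lfloor\log n\rfloor$, then $f_r(n)=\gamma_{\lfloor\log n\rfloor}$. A subgroup $H$ with $v(H)\le n$ has that many finite-index extensions if and only if it is normal in $H_\fim$ with quotient $\Z_2^{\lfloor\log n\rfloor}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $2^k\le n<k2^{k+1}$. If $k<k_0$, then $n$ and $f_r(n)$ are bounded by absolute constants (Remark~\ref{rk: crude}), so we may assume that $k\ge k_0$.

Let $v(H)\le n$. By Proposition~\ref{prop: sigma}, we can apply Theorem~\ref{thm: stability} to $\calI(H,H_\fim)$, with $d=k$, $\sigma\le c_h$ and $\delta\le\log k+2$. Together with Example~\ref{ex: lower}, this gives
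$$c_h\gamma_k-6\gamma_{k-1}\le f_r(n)\le c_h\gamma_k+2^{\kappa(\log k+2)^2}\gamma_{k-1}.$$
The first statement now follows from (\ref{eq: gamma}).

If $r\ge\lfloor\log n\rfloor$, then $k=\lfloor\log n\rfloor$ and $h=1$, so $f_r(n)\ge\gamma_k$ by Example~\ref{ex: lower}. Since $[H_\fim:H]\le n<2^{k+1}$, the second statement follows from Corollary~\ref{cor: gap}.
\end{proof}

For instance, in rank 2 we have $f_2(n)\sim\gamma_k$ if $(k-1)2^k\le n<(k-1)2^{k+1}$, and $f_2(n)\sim3\gamma_k$ if $(k-1)2^{k+1}\le n<k2^{k+1}$. The multiplier 4 occurs only when $r=k$.

\begin{corollary}
For fixed $r\ge2$, we have $f_r(n)=n^{\frac14\log n-\frac12\log\log n+\calO(1)}$, where the implied constant depends on $r$.
\end{corollary}

\begin{proof}
Here $k=\log n-\log\log n+\calO(1)$, and $\log f_r(n)=k^2/4+\calO(1)$.
\end{proof}

\begin{remark}
The subgroups in Example~\ref{ex: lower} have finite index in $F$. So Theorem~\ref{thm: main} also gives the largest number of block systems of an $r$-generated transitive permutation group of degree at most $n$.

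The second statement of the theorem does require a lower bound on $n$: the group $S_3$ has 6 subgroups, so $f_r(6)\ge6>\gamma_2=5$. We have not determined the least admissible bound.
\end{remark}

\section{The prime factors of the index}\label{sec: primes}

We denote by $\nu_p(m)$ the exponent of the prime $p$ in the integer $m$, and we let
$$w_m(t)=\prod_pp^{\nu_p(m)\nu_p(t)}.$$
Note that $w_m(tt')=w_m(t)w_m(t')$, and that $w_u(t)\le w_m(t)$ if $u$ divides $m$.

We use the following theorem of Pyber, see \cite{Lubotzky} and \cite{LPS}. Its proof depends on the classification of finite simple groups.

\begin{theorem}\label{thm: pyber}
There is an absolute constant $\beta>0$ such that, for every $t\ge2$, a finite group has at most $t^\beta$ maximal subgroups of index $t$ with trivial normal core.
\end{theorem}

As in \cite{Lubotzky}, we apply it after sorting maximal subgroups according to their normal cores. The difference is that our estimate is in terms of an index rather than of a number of generators.

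\begin{lemma}\label{lem: maximal}
Let $Y$ be a finite group, let $H\le Y$, let $R/R'$ be a chief factor of $Y$ and let $u=[Y:HR]$. The number of maximal subgroups $M$ of index $t$ in $Y$ such that $HR'\le M$ and $R\not\le M$ is at most $t^{\beta+1}w_u(t)$.
\end{lemma}

\begin{proof}
Replacing $H$ by $HR'$ and factoring out $R'$, we may assume that $R$ is a minimal normal subgroup of $Y$. We may also assume that there is at least one such maximal subgroup, say $M_0$.

\smallskip

\textbf{If $R$ is abelian}, it is a $p$-group for some prime $p$, and the subgroups $M$ are complements of $R$. So $t=|R|$ and $[M_0:H]=u$. The complements containing $H$ correspond to the cocycles from $M_0$ to $R$ which vanish on $H$. Let $Q\le P$ be Sylow $p$-subgroups of $H$ and $M_0$. Then $P$ is generated by $Q$ and $\nu_p(u)$ further elements, so these cocycles have at most $t^{\nu_p(u)}=w_u(t)$ distinct restrictions to $P$. Since $[M_0:P]$ is prime to $p$, the restriction map from $H^1(M_0,R)$ to $H^1(P,R)$ is injective. Thus two cocycles with the same restriction differ by a coboundary. There are at most $t$ coboundaries, and hence at most $t\,w_u(t)$ subgroups $M$.

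\smallskip

\textbf{If $R$ is not abelian}, let $C=\Cen_Y(R)$. The normal core of each $M$ meets $R$ trivially, so it is contained in $C$. Let $D_1,\ldots,D_s$ be the distinct normal cores, other than $C$, which occur. By Theorem~\ref{thm: pyber}, there are at most $(s+1)t^\beta$ subgroups $M$. It is therefore enough to show that $s+1\le t\,w_u(t)$, and we may assume that $s\ge1$.

Let $M_\alpha$ be one of our subgroups, with normal core $D_\alpha$. In the primitive action of $Y/D_\alpha$ on the cosets of $M_\alpha$, the non-trivial normal subgroups $C/D_\alpha$ and $RD_\alpha/D_\alpha\cong R$ are transitive, and they centralize each other. So they are regular and isomorphic, and being regular they are minimal normal subgroups. It follows that $C/D_\alpha$ is a perfect chief factor of $Y$ of order $t=|R|$, that $H\cap R=1$ and that $H\cap C\le D_\alpha$.

Each $D_{\alpha'}$ with $\alpha'\ne\alpha$ maps onto $C/D_\alpha$. If two normal subgroups of $C$ map onto this perfect group, then so does their commutator subgroup, and hence so does their intersection. By induction, $D_1\cap\cdots\cap D_s$ has index $t^s$ in $C$. Therefore $t^s$ divides $[C:H\cap C]=[HC:H]$, which divides $[Y:H]=ut$. So $t^{s-1}$ divides $u$, and $t\,w_u(t)\ge t^s\ge s+1$.
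\end{proof}

\begin{proposition}\label{prop: layer}
Let $[G:H]=n$ and let $m$ be a divisor of $n$. The number of subgroups $X\in\calI(H,G)$ such that $[X:H]=m$ is at most $n^{\beta+3}\,w_m(n/m)$.
\end{proposition}

\begin{proof}
We may assume that $G$ is finite. Let $Y\in\calI(H,G)$ be such that $m$ divides $[Y:H]$, let $R$ be a normal subgroup of $Y$, and let
$$\calX(Y,R)=\{X\in\calI(H,Y)\mid[X:H]=m,\ XR=Y\}.$$
We show by induction on $|R|$, for all such pairs $(Y,R)$, that $|\calX(Y,R)|$ is at most
$$B(Y,R)=[HR:H]^{\beta+3}\,w_m([Y:H]/m).$$
The proposition is the case $Y=R=G$.

If $R=1$, then $\calX(Y,R)$ has at most one element. Otherwise, let $R/R'$ be a chief factor of $Y$. If $HR'=HR$, then $\calX(Y,R)=\calX(Y,R')$ and $B(Y,R)=B(Y,R')$, so we are done. We now assume that $[HR:HR']\ge2$, and that $\calX(Y,R)$ is not empty. For $X$ in that set, $u=[Y:HR]$ is equal to $[X:X\cap HR]$, so $u$ divides $m$.

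The subgroups $X\in\calX(Y,R)$ such that $XR'=Y$ lie in $\calX(Y,R')$, and their number is at most $B(Y,R')\le B(Y,R)/8$.

For each of the others, $XR'$ is contained in a maximal subgroup $M$ of $Y$, say of index $t$. Then $MR=Y$, so $[R:M\cap R]=t$, and $X(M\cap R)=M$. Thus $X\in\calX(M,M\cap R)$. Since $[H(M\cap R):H]=[M\cap R:H\cap R]=[HR:H]/t$, the induction hypothesis gives
$$|\calX(M,M\cap R)|\le B(M,M\cap R)=\frac{B(Y,R)}{t^{\beta+3}\,w_m(t)}.$$
By Lemma~\ref{lem: maximal}, there are at most $t^{\beta+1}w_m(t)$ such subgroups $M$ for each $t$. Therefore
$$|\calX(Y,R)|\le\Bigl(\frac18+\sum_{t\ge2}\frac1{t^2}\Bigr)B(Y,R)\le B(Y,R),$$
which completes the induction.
\end{proof}

\begin{theorem}\label{thm: primes}
Let $c=\beta+4$ and let $n=\prod p^{a_p}$. If $H$ has index $n$ in a group $G$, then
$$|\calI(H,G)|\le n^c\prod_pp^{a_p^2/4}\le n^{c+\frac14\max a_p}\le n^{c+\frac14\Omega(n)}.$$
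The same bounds hold for the number of finite-index extensions of a finitely generated subgroup $H$ of $F$ such that $v(H)=n$.
\end{theorem}

\begin{proof}
If $m=\prod p^{b_p}$ divides $n$, then $w_m(n/m)=\prod p^{b_p(a_p-b_p)}\le\prod p^{a_p^2/4}$. The first statement follows by summing the bound in Proposition~\ref{prop: layer} over the at most $n$ divisors of $n$. For the second one, we note that $[H_\fim:H]$ divides $v(H)$ by (\ref{eq: cover}).
\end{proof}

In particular, the number of finite-index extensions of $H$ is polynomially bounded in $v(H)$ when $v(H)$ is square-free, or more generally when its prime factors have bounded exponents.

\begin{example}
Let $n=\prod p^{a_p}$ and let $r\ge\max a_p$. The kernel $H$ of a homomorphism from $F$ onto $\prod\Z_p^{a_p}$ satisfies $v(H)=n$. Since $\Z_p^a$ has at least $p^{\lfloor a^2/4\rfloor}$ subspaces of dimension $\lfloor a/2\rfloor$, the subgroup $H$ has at least $n^{-1/4}\prod p^{a_p^2/4}$ finite-index extensions. So the first bound in Theorem~\ref{thm: primes} is optimal for every $n$, up to a polynomial factor. Some such factor is necessary, since the dihedral group of order $2p$ has $p+3$ subgroups. We do not know the least possible value of $c$.
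\end{example}

\end{document}
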